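\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Monotone Function of Low Degree that Breaks the Square-Root Bounds on Influence and Junta Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\maketitle

\section{Introduction}

The learning algorithm of O'Donnell and Servedio \cite{OS} rests on their proof that a monotone function with a decision tree of depth $d$ has total influence $I(f)\le\sqrt d$. By Friedgut's theorem \cite{Friedgut}, every Boolean function is $\epsilon$-close to an $\exp(O(I(f)/\epsilon))$-junta, so these functions are close to juntas of size $\exp(O(\sqrt d/\epsilon))$. Servedio, Tan and Verbin had conjectured that polynomial size is enough. Kane \cite{Kane} refuted this, and showed that $\exp(\Theta(\sqrt d))$ is the right answer for decision trees.

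In O'Donnell's problem list \cite{Simons} that conjecture is stated for the degree of $f$ as a real polynomial, with the remark that depth or maximum sensitivity may be used instead. For monotone functions, sensitivity is at most degree, degree is at most depth, and the three are polynomially related \cite{BdW}. This does not tell us whether the square root survives the passage from depth to degree. It would survive if the following were true.

\begin{conjecture}\label{conj}
Every monotone $f:\{0,1\}^n\to\{0,1\}$ has $I(f)=O(\sqrt{\deg f})$.
\end{conjecture}

This is the monotone case of a conjecture of Gopalan and Servedio \cite{Simons}, which bounds the sum of the linear Fourier coefficients of any $\pm1$-valued function by $\sqrt{\deg f}$. The general conjecture was recently shown to fail by an unbounded factor \cite{OpenAI}, a gap that composition makes polynomial. The functions in \cite{OpenAI} are not constructed to be monotone, and they leave Conjecture \ref{conj} open.

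We disprove Conjecture \ref{conj}, and show that the square root is also the wrong exponent for junta approximation.

\begin{theorem}\label{main}
There are constants $c,\epsilon>0$ such that for all large $d$, some monotone Boolean function of degree at most $d$ is at distance at least $\epsilon$ from every junta on at most $\exp(d^{1/2+c})$ variables.
\end{theorem}

Here and below, distance is measured under the uniform distribution. Friedgut's theorem immediately gives:

\begin{corollary}\label{cor}
There is a $c>0$ such that for all large $d$, some monotone Boolean function $f$ of degree at most $d$ has $I(f)=\Omega(d^{1/2+c})$.
\end{corollary}

The main step is a statement about majority. A decision tree of depth $\epsilon n$ has correlation $O(\sqrt\epsilon)$ with the majority of $n$ bits. Boolean-valued polynomials behave quite differently.

\begin{theorem}\label{maj}
For every $\epsilon>0$ and all large $n$, there is a monotone function $f:\{0,1\}^n\to\{0,1\}$ of degree at most $\epsilon n$ that is $\epsilon$-close to majority.
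\end{theorem}

To our knowledge this is new even without monotonicity. Our constant $c$ is extremely small, and we do not determine the true exponent. For the third measure, sensitivity, a simpler argument gives an explicit one.

\begin{theorem}\label{sens}
There is an $\epsilon>0$ such that for all large $s$, some monotone Boolean function $f$ of maximum sensitivity at most $s$ is at distance at least $\epsilon$ from every junta on at most $\exp(\epsilon s^{2/3})$ variables. In particular, $I(f)=\Omega(s^{2/3})$.
\end{theorem}

The best example recorded in \cite{Simons}, which is from \cite{OS}, has $I(f)\approx s^{0.61}$.

We build on two earlier constructions. From \cite{OpenAI} we take the plan of finding one rule that predicts a sum of Gaussians at reduced degree, and then iterating it by means of the central limit theorem. The rule used there is not monotone, and it loses almost as much variance as it saves in degree. We need a rule that is monotone and loses almost nothing, and most of our work goes into it. We start from the familiar fact that a \emph{bounded} polynomial of small degree can approximate a sum. Such a polynomial can be rounded to discrete values at random. We extract the random bits from other inputs, in such a way that the fluctuations caused by rounding have low degree, and the effect of any one input on the rounding is too small to break monotonicity.

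From \cite{Kane} we take the idea of using Talagrand's random DNF \cite{Talagrand} to address one of many further variables. The width of that DNF is limited by the fluctuation of the sum of its inputs. We use our approximation to select, at low degree, a group of inputs whose sum is known unusually precisely. This permits a wider DNF, and the gain can be iterated.

\section{The Construction}\label{construction}

Consider a product of sets in which each coordinate has a positive weight, equal to $1$ unless we say otherwise. A real function on it has \emph{degree} at most $D$ if it is a finite sum of functions, each depending on a set of coordinates of total weight at most $D$. On $\{0,1\}^n$ this is the usual notion. As in \cite{OpenAI}, a map with finitely many values has \emph{cell degree} at most $D$ if the indicator of each of its fibres has degree at most $D$. Every function of the map then has degree at most $D$.

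Degree is subadditive under multiplication, so we have a substitution rule. If $H$ has cell degree at most $D$ for weights $w_i$, and each $h_i$ has cell degree at most $Cw_i$, then $H(h_1,h_2,\ldots)$ has cell degree at most $CD$.

The goal of this section is the following Proposition.

\begin{proposition}\label{gadget}
For every $\delta>0$ there are positive rational weights $w_1,\ldots,w_k$ with sum $W\ge1$, and a nondecreasing function $H:\R^k\to\R$, constant on the boxes of a finite grid, such that
\begin{enumerate}
\item $H$ has cell degree at most $W-1/2$ for these weights;
\item $\E\,(H(Z)-\sum_i Z_i)^2\le\delta$ when the $Z_i$ are independent centered Gaussians with variances $w_i$.
\end{enumerate}
\end{proposition}

Simply ignoring coordinates of total weight $1/2$ would give error $1/2$. Our coordinates will be divided into three \emph{sources}, which supply random bits, and the \emph{data}, which has total weight $1$.

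\subsection{Sources}

Let $\zeta$ be a standard Gaussian and $q$ an even integer, and write $[q]=\{0,\ldots,q-1\}$. Cut $\R$ into $q$ intervals of equal probability, and let $Q:\R\to[q]$ give the index of the interval, in increasing order. Put $\phi(j)=\E[\zeta\mid Q(\zeta)=j]$ and $\ell_q=\E(\zeta-\phi(Q(\zeta)))^2$.

\begin{lemma}\label{quant}
$q\ell_q\to0$ as $q\to\infty$.
\end{lemma}
\begin{proof}
The quantity $q\ell_q$ is the sum of the conditional variances on the intervals. Define $z_j$ by $\pr(\zeta>z_j)=j/q$. The hazard rate $h(z)=-\frac{d}{dz}\log\pr(\zeta>z)$ is increasing, positive at $0$, and unbounded. Its integral over $[z_{j+1},z_j]$ is $\log(1+1/j)$, so this interval has length at most $1/(jh(z_{j+1}))$. Given $\zeta>z_1$, the excess $\zeta-z_1$ is dominated by an exponential variable of rate $h(z_1)$. By symmetry,
$$
q\ell_q\le \frac{4}{h(z_1)^2}+2\sum_{1\le j<q/2}\frac1{j^2h(z_{j+1})^2}.
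$$
For each fixed $j$ we have $z_j\to\infty$, so this tends to $0$ by dominated convergence.
\end{proof}

The \emph{type} of a word in $[q]^n$ records how often each letter occurs. Write $\one_\nu$ for the indicator of type $\nu$. The next Lemma extracts a random sign from a word. Its proof is the partial colouring argument of Beck \cite{Beck} and Spencer \cite{Spencer}.

\begin{lemma}\label{signs}
Fix $q$, let $r$ be sufficiently large, and put $n=2qr$. There is a function $g:[q]^n\to\{-1,0,1\}$ that vanishes on at most $q^n/32$ words, such that for every type $\nu$ the function $g\one_\nu$ has mean zero and degree at most $n-r$.
\end{lemma}
\begin{proof}
Every function on $[q]^n$ has a unique expansion in the monomials $\prod_{i:a_i\ne0}\one[x_i=a_i]$, indexed by $a\in[q]^n$. For a $\{0,1\}$-valued function, M\"obius inversion shows that the coefficients are integers of absolute value at most $2^n$. A monomial has degree greater than $n-r$ only if $a$ has fewer than $r$ zeros. By the Chernoff bound there are at most $e^{-r/4}q^n$ such $a$.

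For each $F:[q]^n\to\{0,1\}$ and every type $\nu$, record the sum of $F\one_\nu$ and its coefficients on these monomials. The number of possible records is at most
$$
\left((q^n+1)(2^{n+1}+1)^{e^{-r/4}q^n}\right)^{(n+1)^q}=2^{o(q^n)}.
$$
So some record is shared by $2^{(1-o(1))q^n}$ functions. Kleitman's theorem \cite{Kleitman} says that a subset of $\{0,1\}^P$ of diameter at most $2D<P$ has at most $\sum_{i\le D}\binom Pi$ elements. Hence two of these functions differ on at least $31q^n/32$ words. Let $g$ be their difference.
\end{proof}

Fix $q$ with $\sqrt{48q\ell_q}\le\sqrt\delta/3$, and then fix $r,n,g$ as in Lemma \ref{signs}. Let $N$ be a large power of two. By the Gilbert--Varshamov bound there is a binary linear code of length $N$, dimension $N/8$ and minimum distance at least $N/4$. Let $\Pi$ be an $(N/8)\times N$ generator matrix for it.

A \emph{source of length $N$} consists of $N$ blocks of $n$ coordinates, each coordinate having weight $w=8/(Nr)$. Its total weight is $16q$. Applying $Z\mapsto Q(Z/\sqrt w)$ to each coordinate gives words $x^1,\ldots,x^N\in[q]^n$. Call block $j$ \emph{blank} if $g(x^j)=0$. The \emph{shape} of the source consists of the types of the $N$ words and the set of blank blocks. Let $B$ be the number of blank blocks, and let $\beta\in\F_2^N$ indicate the blocks with $g(x^j)=-1$. Define
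$$
X=\sqrt w\sum_{j,i}\phi(x^j_i),\qquad
\theta=\min\{1,\max\{0,2-16B/N\}\},\qquad
\omega=\Pi\beta\in\F_2^{N/8}.
$$
The shape determines $X$ and $\theta$. We will use $\omega$ as a random string, and $\theta$ to switch off its use gradually when too many blocks are blank.

\begin{lemma}\label{source}
There is an $\eta>0$, independent of $N$, for which the following hold.
\begin{enumerate}
\item[(a)] The difference between $X$ and the sum of the coordinates has mean zero and variance $16q\ell_q$. Also $\pr(\theta=1)\to1$ as $N\to\infty$.
\item[(b)] Raising one letter by one increases $X$ by at least $\eta/\sqrt N$ and changes $\theta$ by at most $16/N$. It either leaves $\omega$ unchanged or adds a column of $\Pi$ to it.
\item[(c)] Let $E$ be the event that the source has a given shape with $\theta>0$, and let $\chi$ be a nontrivial character of $\F_2^{N/8}$. Then $\one_E\,\chi(\omega)$ has mean zero and degree at most $16q-1$. In particular, $\omega$ is uniform given $E$.
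\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from independence, since each block is blank with probability at most $1/32$. Part (b) holds with $\eta=\sqrt{8/r}\,\min_j(\phi(j+1)-\phi(j))$.

For (c), we have $\chi(\omega)=\prod_{j\in T}(-1)^{\beta_j}$, where $T$ is the support of a nonzero codeword. Thus $\one_E\,\chi(\omega)$ is a product of one factor for each block, and each block in $T$ that is not blank contributes a factor $g\one_\nu$. As $|T|\ge N/4$ and $B<N/8$, there are at least $N/8$ such factors. Each has mean zero, and degree at most the weight of its block minus $rw$. The total saving is at least $(N/8)rw=1$.
\end{proof}

We use three sources, of lengths
$$
N_1=N^3,\qquad N_2=N^5,\qquad N_3=2^{N^4},
$$
and write $X_i,\theta_i,\omega_i$ for their outputs. For the rest of this section, asymptotic notation refers to $N\to\infty$ through powers of two, with constants depending on $\delta$.

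\subsection{The data}

Put $K=2^{3N_1}$ and $a=4K+1$. The data consists of $a^2$ coordinates $Z_1,\ldots,Z_{a^2}$, each of weight $a^{-2}$.

\begin{lemma}\label{data}
There are an integer $R$, independent of $N$, and a nondecreasing function $\psi$ of the data, constant on the boxes of a finite grid, such that $|\psi|\le R$, the degree of $\psi$ is at most $2/a$, and
$$
\Big\|\psi-\sum_{i\le a^2} Z_i\Big\|_2\le\sqrt\delta/3 .
$$
The values of $\psi$ are rational, with a common denominator $D_\psi\le\exp(O(a\log a))$.
\end{lemma}
\begin{proof}
Choose a nondecreasing step function $\psi_0$ with finitely many rational values, such that $\E\psi_0(\zeta)=0$ and $\|\psi_0(\zeta)-\zeta\|_2\le\sqrt\delta/6$. Put $s=a^{-1}\sum_i\psi_0(aZ_i)$. Then $\|s-\sum Z_i\|_2\le\sqrt\delta/6$ and $\E s^6=O(1)$. For an integer $A\ge\max|\psi_0|$ we have $|s|\le aA$. Let $T_a$ be the Chebyshev polynomial of degree $a$, which is odd, and define
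$$
P(x)=\int_0^x\left(\frac{A}{v}\,T_a\Big(\frac v{aA}\Big)\right)^2dv,\qquad \psi=P(s).
$$
Then $P$ is a nondecreasing polynomial of degree $2a-1$, so $\psi$ has degree at most $2a\cdot a^{-2}$.

For $|t|\le1$ we have $|T_a(t)|=|\sin(a\arcsin t)|\le\min(1,a|t|)$, and $|T_a(t)|\ge\sin(a|t|)$ if $a|t|\le1$. Hence for $|v|\le aA$ the integrand lies between $1-v^2/A^2$ and $\min(1,A^2/v^2)$. It follows that $|\psi|\le2A$ and $|\psi-s|\le|s|^3/A^2$. Choose $A$, independently of $N$, so that $\|\psi-s\|_2\le\sqrt\delta/6$, and let $R=2A$. If $D_0$ is a common denominator for $\psi_0$, then $(2a)!\,(a^2AD_0)^{2a}$ is one for $\psi$.
\end{proof}

\subsection{The noise}

The level sets of $\psi$ may have high degree. We will add a noise term whose distribution function is a polynomial on $[-3R,3R]$, so that the level sets have low degree on average. The noise must therefore range over this whole interval. At the same time it must usually be tiny, and it must vary slowly with the sources.

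Let $\gamma=1/(D_\psi N_3)$, so that $\psi$ takes values in $\gamma\Z$.

\begin{lemma}\label{noise}
There are a function $\xi(\omega_1,\omega_2,\omega_3)$ with values in $\gamma\Z$ and a polynomial $\Psi$ of degree at most $K$ such that the following hold, where probabilities are over uniform independent $\omega_i$.
\begin{enumerate}
\item[(a)] $\pr(\xi<y)=\Psi(y)$ for every $y\in\gamma\Z$ with $|y|\le3R$.
\item[(b)] Adding to $\omega_i$ a column of the corresponding generator matrix changes $\xi$ by $o(N_i^{-1/2})$, uniformly over all arguments.
\item[(c)] $\xi\to0$ in probability.
\end{enumerate}
\end{lemma}
\begin{proof}
The first source determines the approximate value of $\xi$. Join two points of $\F_2^{N_1/8}$ if they differ by a column of the generator matrix. This graph is connected. Put $L=N_1/128$ and $J=2L+1$. A ball of radius $2L$ has at most $\sum_{i\le N_1/64}\binom{N_1}i\le2^{0.12N_1}$ points, which is an $o(1)$ fraction of the graph. So there is a point $\omega^*$ at distance exactly $2L$ from $0$. Define
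$$
V(\omega_1)=\max\{0,L-\mathrm{dist}(\omega_1,\omega^*)\}-\max\{0,L-\mathrm{dist}(\omega_1,0)\}.
$$
Then $V$ changes by at most $2$ along an edge, and $\pr(V=0)\to1$. It takes each of its possible values $-L,\ldots,L$ on a shortest path from $0$ to $\omega^*$.

Let $F$ be the distribution function of $(V+L+u)/J$, where $u$ is an independent uniform point of $[0,1]$. On $[0,1]$ it is piecewise linear, with slopes between $2^{-N_1}$ and $J$. Its Bernstein polynomial
$$
\Phi(t)=\sum_{i=0}^KF(i/K)\binom Ki t^i(1-t)^{K-i}
$$
satisfies $\Phi(0)=0$, $\Phi(1)=1$, $\Phi'\ge2^{-N_1}$ and $|\Phi-F|\le J/\sqrt K$ on $[0,1]$. Consequently
$$
|\Phi^{-1}-F^{-1}|\le 2^{N_1}J/\sqrt K\le1/J .
$$

The other two sources supply the lower-order digits. Number the possible values of $\omega_1$ from $0$, in nondecreasing order of $V$. Let $U\in[0,1)$ have as its binary digits the $N_1/8$ digits of the number of $\omega_1$, followed by $\omega_2$ and then $\omega_3$. With $m=(N_1+N_2+N_3)/8$, the variable $U$ is uniform on the multiples of $2^{-m}$ in $[0,1)$. By the choice of numbering, $F^{-1}(U)$ lies between $(V+L)/J$ and $(V+L+1)/J$. Hence
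\begin{equation}\label{coarse}
\Phi^{-1}(U)=\tfrac12+V/J+O(1/J).
\end{equation}

Let $\Gamma=6R/\gamma$, an integer. The numbers $\Phi(i/\Gamma)$ have the common denominator $M=K2^{N_1}\Gamma^K$, and $\log M\le2^{O(N^3)}=o(N_3)$. Put $\kappa=2^{-m}M\lfloor2^m/M\rfloor$. Then $1-2^{-N_3/10}\le\kappa\le1$, and each $\kappa\Phi(i/\Gamma)$ is a multiple of $2^{-m}$. Define
$$
\xi=-3R+\gamma\max\{i\in\{0,\ldots,\Gamma\}:\kappa\Phi(i/\Gamma)\le U\}.
$$
For $0\le i\le\Gamma$ we have exactly
$$
\pr(\xi<-3R+\gamma i)=\pr(U<\kappa\Phi(i/\Gamma))=\kappa\Phi(i/\Gamma).
$$
This proves (a), with $\Psi(y)=\kappa\Phi(1/2+y/(6R))$.

Since $\Phi^{-1}$ is $2^{N_1}$-Lipschitz, our bounds on $\kappa$ and $\gamma$ give
\begin{equation}\label{fine}
\xi=6R\big(\Phi^{-1}(U)-\tfrac12\big)+O(1/N_3).
\end{equation}
By (\ref{coarse}) and (\ref{fine}), $\xi=6RV/J+O(N^{-3})$, which proves (c). It also shows that moving $\omega_1$ along an edge, or changing $\omega_2$ arbitrarily, changes $\xi$ by $O(N^{-3})$. This is both $o(N_1^{-1/2})$ and $o(N_2^{-1/2})$. Finally, changing $\omega_3$ changes $U$ by at most $2^{-N_2/8}$. By (\ref{fine}) it changes $\xi$ by $O(2^{N_1-N_2/8}+1/N_3)=O(1/N_3)$. This proves (b).
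\end{proof}

\subsection{The function $H$}

\begin{proof}[Proof of Proposition \ref{gadget}]
The total weight is $W=48q+1$. Put $\theta=\theta_1\theta_2\theta_3$ and define
$$
Y=\min\{R,\max\{-R,\psi+\xi\}\},\qquad H=X_1+X_2+X_3+\theta Y .
$$
This function is constant on the boxes of a finite grid. We check its three remaining properties for large $N$.

\emph{Monotonicity.} Since $\psi$ is nondecreasing and $\theta\ge0$, $H$ is nondecreasing in the data. Raising one letter of source $i$ by one increases $X_i$ by at least $\eta/\sqrt{N_i}$. By Lemmas \ref{source}(b) and \ref{noise}(b), it changes $\theta Y$ by at most $16R/N_i+o(N_i^{-1/2})$, which is smaller.

\emph{Cell degree.} Let $E$ be the event that the three sources have given shapes. These events partition the domain, each $\one_E$ has degree at most $48q$, and $X_1+X_2+X_3$ and $\theta$ are constant on $E$. If $\theta=0$ on $E$, then $H$ is constant there. Otherwise it is enough to bound the degree of
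$$
\one_E\cdot\one[Y<y]=\one_E\cdot\one[\xi<y-\psi]\qquad(y\in\gamma\Z,\ -R<y\le R).
$$
Expand $\one[\xi<y-\psi]$ in the characters of $(\omega_1,\omega_2,\omega_3)$, with coefficients that are functions of the data. Since $|y-\psi|\le2R$, the coefficient of the trivial character is $\Psi(y-\psi)$. This has degree at most $2K/a\le1/2$, so the corresponding term has degree at most $48q+1/2$. Every other character is nontrivial on at least one source, and by Lemma \ref{source}(c) its product with $\one_E$ has degree at most $48q-1$. Its coefficient has degree at most $1$, the total weight of the data. Thus all terms have degree at most $W-1/2$.

\emph{Error.} By Lemmas \ref{source}(a) and \ref{data}, the $L^2$ distance from $H$ to the sum of all the coordinates is at most
$$
\sqrt{48q\ell_q}+\sqrt\delta/3+\|\theta Y-\psi\|_2 .
$$
We always have $|\theta Y-\psi|\le2R$. With probability $1-o(1)$ we have $\theta=1$. In that case $|\theta Y-\psi|\le|\xi|$, and the $\omega_i$ are conditionally uniform and independent. By Lemma \ref{noise}(c) the last term is $o(1)$, so the total is at most $\sqrt\delta$.
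\end{proof}

\section{Approximating Majority}

Theorem \ref{maj} is the case $\Omega=\{0,1\}$, $\tau=0$ of the following Proposition.

\begin{proposition}\label{threshold}
Let $\Omega\subset\R$ be finite, and fix a distribution on $\Omega$ with mean $\mu$ and variance $\sigma^2>0$. For $x\in\Omega^n$ write
$$
z(x)=\frac{\sum_ix_i-\mu n}{\sigma\sqrt n}.
$$
For every $\tau\in\R$ and $\epsilon>0$ and all large $n$, there is a monotone $b:\Omega^n\to\{0,1\}$ of degree at most $\epsilon n$ with $\pr(b(x)\ne\one[z(x)\ge\tau])\le\epsilon$, where the $x_i$ are independent.
\end{proposition}
\begin{proof}
We may assume $\epsilon<1$. Say that $(\alpha,\rho)$ is \emph{attainable} if, for some $n_0$, there is a nondecreasing $h:\Omega^{n_0}\to\R$ of cell degree at most $\alpha n_0$ whose correlation with $z$ is at least $\rho$. Taking $n_0=1$ shows that $(1,1)$ is attainable. Let $H$ and $W$ be given by Proposition \ref{gadget} for some $\delta<1$. The correlation of $H(Z)$ with $\sum Z_i$ is at least $\sqrt{1-\delta/W}$. We claim that if $(\alpha,\rho)$ is attainable and $\rho>0$, then so is
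$$
\Big(\big(1-\tfrac1{2W}\big)\alpha,\ \rho'\Big)\qquad\text{for every }\rho'<\rho\sqrt{1-\delta/W}.
$$

Normalize $h$ to have mean $0$ and variance $1$. Write $z=\rho_0h+z^\perp$, where $\rho_0\ge\rho$ and $z^\perp$ is uncorrelated with $h$. Take a large $M$ for which every $w_iM$ is an integer. Let $h_i$ be $M^{-1/2}$ times the sum of $w_iM$ copies of $h$, with all copies on disjoint variables, and let $h'=H(h_1,\ldots,h_k)$. This is a nondecreasing function of $WMn_0$ variables. By the substitution rule its cell degree is at most $(W-1/2)M\alpha n_0$.

The normalized sum of these variables is $\rho_0W^{-1/2}\sum_ih_i+\Delta$, where $\Delta$ is the normalized sum of the copies of $z^\perp$. By the multivariate central limit theorem, $(h_1,\ldots,h_k,\Delta)$ converges in distribution to $(Z_1,\ldots,Z_k,Z')$, where $Z'$ is a centered Gaussian independent of the $Z_i$. The function $H$ is bounded and almost everywhere continuous, and all second moments are bounded. So the correlation of $h'$ with the normalized sum converges to $\rho_0$ times the correlation of $H(Z)$ with $\sum Z_i$. This proves the claim.

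Apply the claim $j=\lceil2W\log(1/\epsilon)\rceil$ times. We reach $\alpha\le\epsilon$, with $\rho^2$ as close as we like to
$$
(1-\delta/W)^j\ge1-\delta\,(2\log(1/\epsilon)+1).
$$
The right side does not involve $W$, and $\delta$ is arbitrary. Hence $(\epsilon,\rho)$ is attainable for every $\rho<1$.

Take a corresponding normalized $h$. For large $n$, let $h^*$ be $\sqrt{n_0/n}$ times the sum of $\lfloor n/n_0\rfloor$ copies of $h$ on disjoint variables, and put $b=\one[h^*\ge\tau]$. Then $b$ is monotone, its degree is at most $\epsilon n$, and $\E(h^*-z)^2\le2(1-\rho)+o(1)$. For every $u>0$,
$$
\pr(b\ne\one[z\ge\tau])\le\pr(|z-\tau|\le u)+\frac{2(1-\rho)+o(1)}{u^2}.
$$
By the central limit theorem, this is at most $\epsilon$ if we first take $u$ small, then $\rho$ close to $1$, and then $n$ large.
\end{proof}

\section{Approximation Bounds}

Order a set $\{\bot,\top\}\cup\mathcal L$ by declaring $\bot<l<\top$ for each \emph{label} $l\in\mathcal L$, with distinct labels incomparable. A \emph{selector} is an order-preserving map $S$ from a Boolean cube to such a set. Its \emph{state} is $0$, $1$ or $2$ according as its value is $\bot$, a label, or $\top$. It has \emph{entropy} at least $k$ if each label has probability at most $2^{-k}$. Introduce a new bit $y_l$ for each label, and put
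$$
f_S(x,y)=\begin{cases}0&\text{if }S(x)=\bot,\\ y_l&\text{if }S(x)=l\in\mathcal L,\\ 1&\text{if }S(x)=\top.\end{cases}
$$
The function in \cite{Kane} has this form, and the following Lemma is taken from there.

\begin{lemma}\label{junta}
The function $f_S$ is monotone, and its degree exceeds the cell degree of $S$ by at most $1$. If $S$ has entropy at least $k$ and is in state $1$ with probability $p$, then $f_S$ is at distance at least $(p-m2^{-k})/2$ from every $m$-junta.
\end{lemma}
\begin{proof}
The first two assertions are clear from the definition. With probability at least $p-m2^{-k}$, the value $S(x)$ is a label $l$ such that the junta ignores $y_l$. For each such $x$, the junta is wrong for half of the choices of $y$.
\end{proof}

Our task is thus to find selectors whose entropy is large compared with their cell degree. We begin with the selector $S_0$ on two bits that sends $00$ to $\bot$, sends $11$ to $\top$, and gives $01$ and $10$ distinct labels. It has cell degree $2$ and entropy $2$. Call a selector \emph{balanced} if states $1$ and $2$ each have probability at least $10^{-4}$.

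We now adapt Talagrand's DNF so that it can take selectors as inputs. Let $t_1,t_2$ be positive integers and let $c\in\{0,1,2\}^n$. A set $A\subseteq\{1,\ldots,n\}$ of size $t_1+t_2$ is \emph{live} if $c$ is nonzero on $A$ and equals $2$ on at least $t_2$ of its elements. A live set is \emph{tight} if $c$ equals $2$ on exactly $t_2$ of its elements. For a family $\A$ of sets of this size, define
$$
\A(c)=\begin{cases}0&\text{if no member of $\A$ is live},\\ 1&\text{if exactly one member is live, and it is tight},\\ 2&\text{otherwise}.\end{cases}
$$
Given a selector $S$, evaluate it on $n$ disjoint inputs $x^1,\ldots,x^n$, and let $c$ be the vector of states. We define $\A[S]$ to have state $\A(c)$. When this state is $1$ and $A$ is the live member, the label is the list of the $t_1$ pairs $(j,S(x^j))$ with $j\in A$ and $c_j=1$.

This is again a selector. Indeed, $\A(c)$ is nondecreasing in $c$. If two comparable inputs both have state $1$, then they have the same live member $A$. Tightness forces their states to agree on $A$, and so their labels agree as well. If $S$ has entropy at least $k$, then by independence $\A[S]$ has entropy at least $t_1k$.

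Let $p=(p_0,p_1,p_2)$ be a distribution on $\{0,1,2\}$ with $p_1,p_2\ge10^{-4}$. Its standard deviation $\sigma$ is at most $1$ and is bounded away from $0$. Define $z(c)$ as in Proposition \ref{threshold}. For $\tau\ge1$, set
$$
t_1=\lfloor\tau p_1\sqrt n/\sigma\rfloor,\qquad t_2=\lfloor2\tau p_2\sqrt n/\sigma\rfloor .
$$
Let $n_i$ be the number of entries of $c$ equal to $i$. Call $c$ \emph{good} if $|n_i-p_in|\le n^{0.6}$ for $i=1,2$, and $\tau\le z(c)\le\tau+1/\tau$.

\begin{lemma}\label{family}
Fix $\tau\ge1$. For all large $n$, uniformly in $p$, there is a random family $\A$ such that $\pr_\A(\A(c)=1)\ge1/100$ for every good $c$.
\end{lemma}
\begin{proof}
Include each set of size $t_1+t_2$ independently with probability
$$
\Lambda=e^{-\tau^2}\binom{p_1n}{t_1}^{-1}\binom{p_2n}{t_2}^{-1}=o(1).
$$
Fix a good $c$ and put $\Delta_i=n_i-p_in$. Since $t_i=O(\sqrt n)$ and $|\Delta_i|\le n^{0.6}$,
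$$
\log\binom{n_i}{t_i}=\log\binom{p_in}{t_i}+\frac{t_i\Delta_i}{p_in}+o(1).
$$
Also $\Delta_1+2\Delta_2=\sigma\sqrt n\,z(c)$. So the expected number of tight members of $\A$ is
$$
\lambda=\Lambda\binom{n_1}{t_1}\binom{n_2}{t_2}=e^{\tau(z(c)-\tau)+o(1)}\in[1-o(1),\,e+o(1)].
$$
There are $\binom{n_1}{t_1-j}\binom{n_2}{t_2+j}$ live sets with $t_2+j$ entries equal to $2$. The ratio of each of these counts to the previous one is at most $t_1n_2/((n_1-t_1)t_2)=1/2+o(1)$. Hence the expected number of live members is at most $(2+o(1))\lambda$, and
$$
\pr_\A(\A(c)=1)\ge\lambda e^{-(2+o(1))\lambda}\ge e^{1-2e}-o(1)>1/100.\qedhere
$$
\end{proof}

Taking $\tau$ large increases $t_1$, but it makes good vectors rare. Proposition \ref{threshold} lets us find a good vector among many candidates at little cost in degree.

\begin{lemma}\label{amplify}
There is an absolute constant $n^*$ with the following property. If there is a balanced selector with cell degree at most $D$ and entropy at least $k$, then for some positive integer $n\le n^*$ there is a balanced selector with cell degree at most $2nD$ and entropy at least $3\sqrt n\,k$.
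\end{lemma}
\begin{proof}
Fix an integer $G$ so large that the $\tau$ defined by $\pr(\zeta\ge\tau)=1/G$ is at least $4\cdot10^4$. Let $S$ be the given selector and $p$ the distribution of its state. For large $n$, let $b:\{0,1,2\}^n\to\{0,1\}$ be given by Proposition \ref{threshold}, with this $\tau$ and with $\epsilon=1/(100G)$.

Take $G$ groups of $n$ copies of $S$, all on disjoint variables. Call a group \emph{active} if $b$ equals $1$ on its vector of states. The new selector $S'$ outputs $\bot$ if no group is active, and $\top$ if at least two are. If exactly one is active, it outputs the value of $\A[S]$ on that group, adding the index of the group to the label if there is one. The family $\A$ is chosen below. Since $b$ is monotone, $S'$ is a selector. Its entropy is at least $t_1k\ge3\sqrt n\,k$.

Regard each copy of $S$ as one coordinate. The set of active groups has cell degree at most $G\epsilon n\le n$. Once this set is given, $S'$ depends on at most $n$ coordinates. So $S'$ has cell degree at most $2n$ in these coordinates, and at most $2nD$ in the underlying bits.

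We next check balance. Except with probability $1/100$, the active groups are exactly those with $z\ge\tau$. Comparing Gaussian densities gives $\pr(\zeta>\tau+1/\tau)\le e^{-1}\pr(\zeta\ge\tau)$. By the central limit theorem, the probability that exactly one group is active and its vector is good is therefore at least
$$
(1-1/G)^{G-1}(1-1/e)-1/100-o(1)>1/5.
$$
Similarly, at least two groups are active with probability greater than $1/5$. By Lemma \ref{family} and averaging, we can fix $\A$ so that $S'$ has state $1$ with probability greater than $1/500$. Thus $S'$ is balanced.

So far $n$, $b$, $t_1$, $t_2$ and $\A$ depend on $p$, but on nothing else about $S$. With these choices fixed, the state probabilities of $S'$ are continuous in $p$. The same choices therefore work in a neighbourhood of $p$. The set of distributions with $p_1,p_2\ge10^{-4}$ is compact, so finitely many choices suffice. Let $n^*$ be the largest $n$ among them.
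\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start from $S_0$ and apply Lemma \ref{amplify} repeatedly. Since $3\sqrt n\ge2\sqrt{2n}$, the bounds after $j$ steps satisfy $k\ge2^j\sqrt D$ and $D\le(2n^*)^{j+1}$. Hence $k\ge\frac12D^{1/2+c'}$, where $c'=1/\log_2(2n^*)$. Stop at the last step with $D\le d-1$. Then $D\ge(d-1)/(2n^*)$, and so $k=\Omega(d^{1/2+c'})$.

Let $S$ be the resulting selector. By Lemma \ref{junta}, $f_S$ is monotone, has degree at most $d$, and is at distance at least $10^{-4}/4$ from every junta on at most $10^{-4}\,2^{k-1}$ variables. The theorem follows with $c=c'/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sens}]
Say that a selector $S$ has \emph{costs} $(u,v)$ if for every input $x$, fixing some $u$ bits of $x$ forces the value to be at least $S(x)$, and fixing some $v$ bits forces it to be at most $S(x)$. Then $f_S$ has certificates of size at most $\max(u,v)+1$, and so its sensitivity is at most this.

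If $S$ has costs $(u,v)$, then $\A[S]$ has costs $(2(t_1+t_2)u,\,nv)$. For the first bound we certify the values of $S$ from below on at most two live members of $\A$. For the second we certify all $n$ values from above.

Take $\tau=1$, so that $t_1,t_2=\Theta(\sqrt n)$. By the Berry--Esseen theorem and Chebyshev's inequality, the states of $n$ copies of a balanced selector form a good vector with probability $\pr(1\le\zeta\le2)-o(1)>0.13$, uniformly in the selector. So for every balanced $S$, Lemma \ref{family} gives a family $\A$ for which $\A[S]$ has state $1$ with probability at least $10^{-3}$.

Applying this to $S_0$ gives a selector with costs $(O(\sqrt n),O(n))$ and entropy $\Omega(\sqrt n)$. Complement its inputs and exchange $\bot$ with $\top$. This gives a selector with the two costs exchanged. Add one more input bit, which forces the value $\top$ when it equals $1$. The result is balanced, with costs $(O(n),O(\sqrt n))$ and entropy $\Omega(\sqrt n)$.

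A second application gives a selector $S$ with costs $(O(n^{3/2}),O(n^{3/2}))$ and entropy $\Omega(n)$, which has state $1$ with probability at least $10^{-3}$. Take $n$ to be a small constant multiple of $s^{2/3}$. The assertion about juntas now follows from Lemma \ref{junta}, and the assertion about $I(f_S)$ from Friedgut's theorem.
\end{proof}

\end{document}
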